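\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\AC}{\mathsf{AC}}
\newcommand{\ZO}{\{0,1\}}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\List}{\mathsf{List}}
\newcommand{\poly}{\mathsf{poly}}
\newcommand{\E}{\mathop{\mathbb E}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\title{Lookup tables and a decision list suffice:\\
a short proof of the unconditional natural-proofs barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A lower-bound proof is \emph{$\AC_0$-natural} if it yields a constant-depth circuit which reads a truth table, rejects every easy function, and accepts a noticeable fraction of all functions. Loff, Sherif, Talebanfard and Ugazio (2026) showed, with no unproven assumption, that such proofs cannot give lower bounds above $2^{n^{7/(d-5)}}$ against depth-$d$ circuits. Their argument rests on the Trevisan--Xue derandomization of the Switching Lemma, on the theorem that bounded independence fools CNFs, and on constant-depth circuits for arithmetic in $\F_{2^n}$.

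We give a short, self-contained proof that needs none of the three. The pseudorandom function is a decision list built from XORs of table lookups. Its analysis is Razborov's encoding argument, in a form due to Kelley, followed by one hybrid argument.

We recover the whole theorem, including distinguishers of quasipolynomial size and growing depth. The exponent $7/(d-5)$ also improves to $3/(d-5)$.
\end{abstract}

\section{Introduction}

\paragraph{Natural proofs against constant-depth circuits.}
H{\aa}stad's Switching Lemma \cite{Has86} shows that depth-$d$ circuits for Parity need size $2^{\Omega(n^{1/(d-1)})}$. Razborov and Rudich \cite{RR97} pointed out that this argument contains a test, computable in $\AC_0$ from the truth table, that tells easy functions from random ones. To show that no such test exists for a larger size bound, it is enough to build a \emph{pseudorandom function} (PRF): a distribution on easy functions whose truth tables fool $\AC_0$.

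\paragraph{The known barrier and its proof.}
Loff, Sherif, Talebanfard and Ugazio \cite{LSTU26} built such a PRF. They concluded that a test of size $S_\Phi\le 2^{n^\alpha}$ and depth $d_\Phi<n^\eps/(\alpha\log n)$ cannot prove a lower bound of $2^{n^\eps}$ against depth $d$ when $\eps>(3\alpha+4)/(d-5)$.

Their PRF follows the iterated-restrictions scheme of Ajtai and Wigderson \cite{AW85}. The restrictions come from the derandomized Switching Lemma of Trevisan and Xue \cite{TX13}, after a separate step that reduces bottom fan-in. That lemma needs a generator that fools CNFs, which is obtained from Tal's version of Bazzi's theorem \cite{Baz09,Tal17}. The generator evaluates a random polynomial over $\F_{2^n}$, and doing so in small depth takes iterated multiplication by a discrete Fourier transform, adapted from Healy and Viola \cite{HV06}.

\paragraph{Main result.}
We keep the Ajtai--Wigderson scheme, replace the rest by elementary arguments, and prove every step in full.

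\begin{theorem}[Natural-proofs barrier (informal, see Corollaries \ref{cor:main} and \ref{cor:full})]
Let $d\ge7$. No natural property of polynomial size and constant depth proves a lower bound of $2^{n^{3/(d-5)}}$ against depth-$d$ circuits. For properties of size $2^{O(n^\alpha)}$, the same holds with exponent $(\alpha+2)/(d-5)$.
\end{theorem}

The construction fits in a few lines. Take a field $\F$ with $\poly(n)$ elements, and read the input $x$ as the coefficients of a polynomial $P_x$. For a random table $T:\F^2\to\ZO$, put
\[
Y(x)=\bigoplus_{a\in\F}T\bigl(a,P_x(a)\bigr).
\]
The PRF is a long decision list. Each of its tests is an AND of fresh copies of $Y$, and each of its outputs is one more copy.

\paragraph{Why so little is needed.}
In the hybrid argument for the list, only the \emph{positions} left free by a restriction are pseudorandom. The \emph{values} of the other positions are uniform. For such restrictions the usual encoding proof of the Switching Lemma works with $O(\log S_\Phi)$-wise independent positions, so there is no CNF to fool. This much independence is supplied by $Y$, whose table addresses are linear in $x$, so there is nothing to multiply. The depth of the distinguisher affects only the fan-in of the ANDs and the length of the list, and neither adds to the depth of the PRF.

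\paragraph{Related work.}
The tools used here are known, and our contribution is to show that they suffice for the barrier. The list and its hybrid argument are from \cite{AW85} (see also \cite{TX13,HH24}), and its implementation with two extra layers is from \cite{LSTU26}. Lemma~\ref{lem:switch} is Kelley's Switching Lemma for bounded independence \cite{Kel21}, which he used to improve the analysis of the Trevisan--Xue generator; see also Lyu \cite[Lemma 1]{Lyu22}. Its proof is Razborov's encoding \cite{Raz95}.

The function $Y$ is Nisan's generator \cite{Nis91}, with parameters far too small for its usual analysis. We use only that its set system is cover-free \cite{KS64}, which gives independence as in Siegel's hash functions \cite{Sie04}. Section~\ref{sec:nested} nests one generator inside another, as Lyu does, and shares gates between tables, as in the $O(2^{n/2})$-gate circuits for arbitrary functions \cite{Dan96}.

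\section{Preliminaries}

\subsection{Notation}

Logarithms are in base $2$, and $N=2^n$. We identify $f:\ZO^n\to\ZO$ with its truth table in $\ZO^N$ and with the set $f^{-1}(1)$. We write $U$ for a uniformly random function. Let $\Phi:\ZO^N\to\ZO$, let $W$ be a set of its variables, and let $z\in\ZO^N$. Then $\Phi|_{W,z}$ is obtained by fixing the variables outside $W$ according to $z$. We still regard it as a function of all $N$ variables.

Circuits have AND and OR gates of unbounded fan-in. Negations are free, and size is the number of gates.

\subsection{Natural properties and pseudorandom functions}

\begin{definition}[following \cite{LSTU26}]
An \emph{$(n,d,S,d_\Phi,S_\Phi,p)$-natural property} is a circuit $\Phi$ on $N$ inputs, of depth $d_\Phi$ and size $S_\Phi$, that satisfies $\E\Phi(U)\ge p$ and rejects every function having a circuit of depth $d$ and size $S$.
\end{definition}

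\begin{definition}
A random function $G$ \emph{fools} a class with error $\eta$ if $|\E\Phi(G)-\E\Phi(U)|\le\eta$ for all $\Phi$ in the class. It is an \emph{$(n,d,S,d_\Phi,S_\Phi,p)$-PRF} if it always has a circuit of depth $d$ and size $S$, and it fools circuits of depth $d_\Phi$ and size $S_\Phi$ with error less than $p$.
\end{definition}

A PRF excludes a natural property with the same parameters, since the property would have $\E\Phi(G)=0$ and $\E\Phi(U)\ge p$.

\subsection{Building circuits}

Whenever we add a gate to a circuit we also add its De Morgan dual, which computes the negation. Say that $g$ is \emph{ready at depth $D$} if it is computed both by an AND gate and by an OR gate of depth at most $D$. In that case $\neg g$ is also ready at depth $D$. Input variables are made ready at depth $1$ by gates of fan-in one.

\begin{lemma}[folklore]\label{lem:ready}
Any function of $k$ functions that are ready at depth $D$ can be made ready at depth $D+1$ with $O(2^k)$ new gates. Hence an XOR of $M\le m^c$ such functions can be made ready at depth $D+c$ with $O(cM2^m)$ new gates.
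\end{lemma}
\begin{proof}
Write the function as a CNF. Each clause is an OR of OR gates of depth at most $D$, so it is a single OR gate of depth at most $D$. The DNF is symmetric. For the XOR, use a tree of fan-in $m$.
\end{proof}

\section{Bounded independence from a lookup table}\label{sec:table}

From now on $\alpha\ge1$ and $\eps\in(0,1)$ are constants and $n$ is sufficiently large. The size of the distinguisher satisfies $2^n\le S_\Phi\le2^{O(n^\alpha)}$; the lower bound is also a standing assumption in \cite{LSTU26}. Let $t$ be the least power of two with $t\ge3\log S_\Phi$, and let $\F$ be the smallest field of characteristic two with at least $2tn$ elements. Then $t=O(n^\alpha)$ and $|\F|=O(n^{\alpha+1})$. Finally, set
\[
c_1=\Bigl\lfloor\frac{\alpha+1}{\eps}\Bigr\rfloor+1,\qquad
c_2=\Bigl\lfloor\frac1\eps\Bigr\rfloor+1,\qquad
D=c_1+c_2+1 .
\]

\begin{definition}
For $x\in\ZO^n$ and $a\in\F$, let $P_x(a)=\sum_{i=1}^n x_ia^{i-1}$. For a table $T:\F^2\to\ZO$, let $Y_T(x)=\bigoplus_{a\in\F}T(a,P_x(a))$. We write $Y$ for $Y_T$ with $T$ uniformly random.
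\end{definition}

\begin{claim}\label{clm:indep}
The values of $Y$ at any $2t$ distinct inputs are uniform and independent.
\end{claim}
\begin{proof}
For $x\ne x'$, the polynomials $P_x$ and $P_{x'}$ agree at fewer than $n$ points. Since $|\F|\ge2tn$, each of the $2t$ inputs reads some cell of $T$ that none of the others reads. Choose one such cell for each input and fix the rest of the table. Each value is then its own uniform cell plus a constant.
\end{proof}

\begin{claim}\label{clm:circuit}
For every $T$, the function $Y_T$ and the bits of all the $P_x(a)$ can be made ready at depth $D$ with $2^{o(n^\eps)}$ gates.
\end{claim}
\begin{proof}
Let $m$ be the least integer with $m^{c_1}\ge|\F|$ and $m^{c_2}\ge n$. By the choice of $c_1$ and $c_2$, we have $m\log|\F|=o(n^\eps)$. Now apply Lemma~\ref{lem:ready} three times. Each bit of $P_x(a)$ is an XOR of bits of $x$, so it is ready at depth $c_2+1$. Split $\F$ into at most $m^{c_1-1}$ groups of size at most $m$. The XOR of the lookups in one group is a function of at most $m\log|\F|$ of those bits, so it is ready at depth $c_2+2$. The XOR over the groups takes $c_1-1$ more layers. The number of gates is $\poly(n)\cdot2^{m\log|\F|}$.
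\end{proof}

\section{A barrier based on a decision list}\label{sec:list}

Let $\cC_0$ be the class of functions on $\ZO^N$ that have a decision tree of depth at most $t$. Let $\cC_j$ be the class computed by circuits of depth at most $j$ and size at most $S_\Phi$ whose inputs are functions in $\cC_0$. These classes are closed under fixing variables, and the distinguishers we must fool lie in $\cC_{d_\Phi}$. By Claim~\ref{clm:indep}, each path of a depth-$t$ tree is followed with the same probability under $Y$ as under $U$. So $Y$ fools $\cC_0$ with error $0$.

\begin{definition}
For $r\ge1$, put $q=r\log(16t)$ and $\ell=t\,(16t)^r$. Given a random function $G$, draw independently $\ell$ copies $G_1,\dots,G_\ell$ of $G$, and $\ell$ sets $W_1,\dots,W_\ell$, each the AND of $q$ fresh copies of $Y$. The random function $\List_r(G)$ maps $x$ to $G_i(x)$ for the least $i$ with $x\in W_i$, and to $0$ if there is no such $i$.
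\end{definition}

\begin{lemma}\label{lem:list}
If $G$ fools $\cC_j$ with error $\eta$, then $\List_r(G)$ fools $\cC_{j+r}$ with error $\ell\eta+(\ell+1)S_\Phi^{-2}$.
\end{lemma}

We first check that the sets $W_i$ are random enough for switching.

\begin{lemma}[Switching Lemma, after Kelley \cite{Kel21}]\label{lem:switch}
Let $F$ be a DNF of width at most $t$. Let $V$ be a random set of variables with $\Pr[Q\subseteq V]\le(16t)^{-|Q|}$ whenever $|Q|\le2t$, and let $z\in\ZO^N$ be uniform and independent of $V$. Then $\Pr[F|_{V,z}\notin\cC_0]\le2^{-t}$.
\end{lemma}
\begin{proof}
Order the terms of $F$, and evaluate $F|_{V,z}$ by the following decision tree. At the start, the variables outside $V$ are \emph{known}. In each round, take the first term that the known values do not falsify. Output $0$ if there is none, output $1$ if all its variables are known, and otherwise query all its unknown variables.

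Call $z$ \emph{bad for $V$} if some path of this tree makes more than $t$ queries. Cut such a path at the end of the round in which the count first exceeds $t$. The variables queried so far form a set $Q\subseteq V$ with $t<|Q|\le2t$. Obtain $z^*$ from $z$ by setting each variable of $Q$ so as to satisfy its literal in the term for which it was queried. For each query, in order, record four things: the position of the variable in that term, whether the query ends its round, the answer on the path, and the value of the variable in $z$. The record $R$ is a word of length $|Q|$ over an alphabet of size $8t$.

From $(z^*,R)$ we can recover $z$ and $Q$ \emph{without knowing $V$}. Replay the rounds, keeping a string $y$ that holds the known values and equals $z^*$ elsewhere. Initially $y=z^*$. The term of the current round is the first term that $y$ satisfies: the known values falsify all earlier terms and do not falsify this one, and $z^*$ satisfies its remaining literals. The record then identifies the variables of the round, and we overwrite them in $y$ with the recorded answers. At the end we know $Q$, and the record gives $z$ on $Q$. Outside $Q$ we have $z=z^*$.

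So the number of $z$ that are bad for $V$ is at most the number of pairs $(z^*,R)$, with $t<|R|\le2t$, that decode to a set $Q\subseteq V$ of size $|R|$. The decoding does not depend on $V$, so each fixed pair is counted with probability at most $(16t)^{-|R|}$. The expected number of bad $z$ is therefore at most
\[
2^N\sum_{k>t}(8t)^k(16t)^{-k}=2^N\cdot2^{-t}.\qedhere
\]
\end{proof}

\begin{claim}\label{clm:collapse}
Let $\Psi\in\cC_{j+r}$, let $W$ be the AND of $q$ independent copies of $Y$, and let $z$ be uniform and independent of $W$. Then $\Pr[\Psi|_{W,z}\notin\cC_j]\le S_\Phi^{-2}$.
\end{claim}
\begin{proof}
Write $W=V_1\cap\dots\cap V_r$, where each $V_i$ is the AND of $\log(16t)$ of the copies. By Claim~\ref{clm:indep}, each $V_i$ meets the hypothesis of Lemma~\ref{lem:switch}. Restrict in $r$ stages, where stage $i$ fixes according to $z$ the variables outside $V_i$ that are still free.

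Suppose that before stage $i$ every gate of height less than $i$ computes a function in $\cC_0$. A gate of height $i$ is then an AND or an OR of depth-$t$ trees, so it or its negation is a width-$t$ DNF in the free variables. The set $V_i$, and the bits of $z$ on the free variables, are independent of the earlier stages. By Lemma~\ref{lem:switch}, the gate is in $\cC_0$ from stage $i$ onwards, except with probability $2^{-t}$. Each gate is considered at most once, so the total failure probability is at most $S_\Phi2^{-t}\le S_\Phi^{-2}$. If no gate fails, at most $j$ layers remain.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:list}]
Let $\Phi\in\cC_{j+r}$. Let $H_i$ be the function that follows the first $i$ entries of the list, and outputs $U(x)$ if none of them applies. Then $H_0=U$. Also $H_\ell=\List_r(G)$ unless some $x$ lies in none of the sets, which has probability at most $N(1-(16t)^{-r})^\ell\le Ne^{-t}\le S_\Phi^{-2}$.

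To compare $H_{i-1}$ with $H_i$, fix the first $i-1$ entries. They determine both truth tables on $W_1\cup\dots\cup W_{i-1}$. Plug these values into $\Phi$ to get $\Psi\in\cC_{j+r}$. With $U'$ a fresh uniform function,
\[
\E\Phi(H_{i-1})=\E\Psi(U)=\E\,\Psi|_{W_i,U}(U'),
\qquad
\E\Phi(H_i)=\E\,\Psi|_{W_i,U}(G_i).
\]
By Claim~\ref{clm:collapse}, $\Psi|_{W_i,U}\in\cC_j$ except with probability $S_\Phi^{-2}$. Since $G_i$ is independent of $(W_i,U)$, the two expectations differ by at most $\eta+S_\Phi^{-2}$. Summing over $i$ gives the lemma.
\end{proof}

\subsection{Construction of the PRF}

As a formula, the list is
\begin{equation}\label{eq:list}
\List_r(G)=\bigvee_{i=1}^{\ell}\,(I_i\wedge G_i),
\qquad\text{where}\qquad
I_i=W_i\wedge\bigwedge_{i'<i}\neg W_{i'} .
\end{equation}
Suppose the $G_i$ and all the copies of $Y$ are ready at some depth $D'$. Then each $W_i$ is one AND gate of depth at most $D'$, and each $I_i$ or $I_i\wedge G_i$ is one AND gate of depth at most $D'+1$. So \eqref{eq:list} costs two layers and $O(\ell)$ gates. Note also that
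\begin{equation}\label{eq:length}
\log\ell\le(r+1)\bigl(\alpha\log n+O(1)\bigr).
\end{equation}

\begin{theorem}\label{thm:main}
Let $d\ge7$ and $\gamma\in(0,1)$ be constants. If $\eps\ge(\alpha+2)/(d-5)$ and $d_\Phi\le(1-\gamma)\,n^\eps/(\alpha\log n)$, then $\List_{d_\Phi}(Y)$ is an $(n,d,2^{n^\eps},d_\Phi,S_\Phi,1/S_\Phi)$-PRF.
\end{theorem}
\begin{proof}
By \eqref{eq:length}, $\log\ell\le(1-\gamma+o(1))n^\eps$. By Lemma~\ref{lem:list}, the error is at most $(\ell+1)S_\Phi^{-2}<1/S_\Phi$. The list uses $\ell(q+1)$ copies of $Y$, and $q\le\poly(n)$. By Claim~\ref{clm:circuit} and \eqref{eq:list}, it has size $\ell\cdot2^{o(n^\eps)}\le2^{n^\eps}$ and depth
\[
D+2=c_1+c_2+3\le\frac{\alpha+2}{\eps}+5\le d.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:main}
Let $d\ge7$. There is no $(n,d,2^{n^{(\alpha+2)/(d-5)}},d_\Phi,S_\Phi,1/S_\Phi)$-natural property with $d_\Phi=n^{o(1)}$. In particular, no property of polynomial size and of constant or $\log\log$ depth proves a lower bound of $2^{n^{3/(d-5)}}$ against depth $d$.
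\end{corollary}
\begin{proof}
If $(\alpha+2)/(d-5)<1$, take this value as $\eps$ in Theorem~\ref{thm:main}. Otherwise every function has a DNF or a CNF within the size bound, and the property would reject everything.
\end{proof}

\section{Deeper distinguishers from a list of lists}\label{sec:nested}

Theorem~\ref{thm:main} reaches the depth threshold $n^\eps/(\alpha\log n)$ of \cite{LSTU26} up to a factor $1-\gamma$. This matches their calculation, which reads the threshold off a size bound after discarding lower-order terms in the exponent. To obtain the threshold exactly as stated, we nest two shorter lists and let the inner ones share their gates. This gains almost a factor of two.

\begin{theorem}\label{thm:nested}
Let $d\ge7$ and $\gamma\in(0,1)$ be constants, and let $r=\lceil d_\Phi/2\rceil$. If $\eps>(3\alpha+4)/(d-5)$ and $d_\Phi\le(2-\gamma)\,n^\eps/(\alpha\log n)$, then $f=\List_r(\List_r(Y))$ is an $(n,d,2^{n^\eps},d_\Phi,S_\Phi,1/S_\Phi)$-PRF.
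\end{theorem}
\begin{proof}
By \eqref{eq:length}, $\log\ell\le(1-\gamma/2+o(1))n^\eps$. Applying Lemma~\ref{lem:list} twice, $f$ fools $\cC_{2r}$ with error $(\ell+1)^2S_\Phi^{-2}<1/S_\Phi$.

Let $I_1,\dots,I_\ell$ be the indicators in \eqref{eq:list} for the outer list, and let $I_0=\bigwedge_i\neg W_i$. On input $x$ exactly one of them is true; call its index $i(x)$. The $i$-th inner list is specified by $K=\ell(q+1)$ tables $T_{i,1},\dots,T_{i,K}$. Let all tables $T_{0,k}$ be zero. Then $f(x)$ is given by a \emph{single} instance of \eqref{eq:list}, in which the $k$-th copy of $Y$ is replaced by
\[
Z_k(x)=\bigoplus_{a\in\F}T_{i(x),k}\bigl(a,P_x(a)\bigr).
\]
For $0\le i\le\ell$ and $a,v\in\F$, compute $I_i\wedge[P_x(a)=v]$ by one AND gate of depth at most $D+1$. For each $a$, exactly one of these gates is true. So the lookup $T_{i(x),k}(a,P_x(a))$ is the OR of the gates with $T_{i,k}(a,v)=1$, and it is also the AND of the negations of those with $T_{i,k}(a,v)=0$. Thus $O(1)$ further gates make each lookup ready at depth $D+2$. By Lemma~\ref{lem:ready}, with $m$ as in Claim~\ref{clm:circuit}, each $Z_k$ is then ready at depth $D+2+c_1$.

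The circuit has size $\ell\cdot2^{o(n^\eps)}\le2^{n^\eps}$ and depth $D+4+c_1=2c_1+c_2+5$. By hypothesis $d-5>(3\alpha+4)/\eps\ge3(c_1-1)+(c_2-1)$, so $d\ge3c_1+c_2+2$. As $c_1\ge3$, this is at least $2c_1+c_2+5$.
\end{proof}

Taking $\gamma=1/2$ gives the general form of the barrier in \cite[Section 5]{LSTU26}.

\begin{corollary}\label{cor:full}
Let $d\ge7$ and $\eps\in(0,1)$. If there is a family of $(n,d,2^{n^\eps},d_\Phi,S_\Phi,8/S_\Phi)$-natural properties with $2^n\le S_\Phi\le2^{n^\alpha}$, then $\eps\le(3\alpha+4)/(d-5)$, or else $d_\Phi\ge n^\eps/(\alpha\log n)$ for all large $n$.
\end{corollary}

\section{Conclusion}

In Theorem~\ref{thm:main} the PRF is only two layers deeper than $Y$, and its security uses nothing about $Y$ beyond Claim~\ref{clm:indep}. Any shallower $O(\log S_\Phi)$-wise independent family would therefore improve the exponent directly. We do not reach the exponent $1/(d-1)$ asked for in \cite[Question 1]{LSTU26}.

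\begin{thebibliography}{99}

\bibitem{AW85} M. Ajtai and A. Wigderson. Deterministic simulation of probabilistic constant depth circuits. In \emph{FOCS}, 1985.

\bibitem{Baz09} L. Bazzi. Polylogarithmic independence can fool DNF formulas. \emph{SIAM J. Comput.} 38(6), 2009.

\bibitem{Dan96} V. Dan\v{c}\'{\i}k. Complexity of Boolean functions over bases with unbounded fan-in gates. \emph{Inform. Process. Lett.} 57(1), 1996.

\bibitem{Has86} J. H{\aa}stad. Almost optimal lower bounds for small depth circuits. In \emph{STOC}, 1986.

\bibitem{HH24} P. Hatami and W. Hoza. Paradigms for unconditional pseudorandom generators. \emph{Found. Trends Theor. Comput. Sci.} 16, 2024.

\bibitem{HV06} A. Healy and E. Viola. Constant-depth circuits for arithmetic in finite fields of characteristic two. In \emph{STACS}, 2006.

\bibitem{KS64} W. Kautz and R. Singleton. Nonrandom binary superimposed codes. \emph{IEEE Trans. Inform. Theory} 10(4), 1964.

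\bibitem{Kel21} Z. Kelley. An improved derandomization of the switching lemma. In \emph{STOC}, 2021. ECCC TR20-182.

\bibitem{LSTU26} B. Loff, S. Sherif, N. Talebanfard and F. Ugazio. The Switching Lemma shows what the Switching Lemma cannot prove: an unconditional natural-proofs barrier. arXiv:2606.12631, 2026.

\bibitem{Lyu22} X. Lyu. Improved pseudorandom generators for $\mathsf{AC}^0$ circuits. In \emph{CCC}, 2022. arXiv:2301.10102.

\bibitem{Nis91} N. Nisan. Pseudorandom bits for constant depth circuits. \emph{Combinatorica} 11(1), 1991.

\bibitem{Raz95} A. Razborov. Bounded arithmetic and lower bounds in Boolean complexity. In \emph{Feasible Mathematics II}, Birkh\"auser, 1995.

\bibitem{RR97} A. Razborov and S. Rudich. Natural proofs. \emph{J. Comput. Syst. Sci.} 55(1), 1997.

\bibitem{Sie04} A. Siegel. On universal classes of extremely random constant-time hash functions. \emph{SIAM J. Comput.} 33(3), 2004.

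\bibitem{Tal17} A. Tal. Tight bounds on the Fourier spectrum of $\mathsf{AC}^0$. In \emph{CCC}, 2017.

\bibitem{TX13} L. Trevisan and T. Xue. A derandomized switching lemma and an improved derandomization of $\mathsf{AC}^0$. In \emph{CCC}, 2013.

\end{thebibliography}

\end{document}
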